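\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace{.1in}{\bf QED}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Fix}{\mathsf{Fix}(\Pi)}
\newcommand{\hC}{\widehat C}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\epsilon}
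\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Exact rates of convergence for self-interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\large\bf Abstract}\end{center}
Let $\mu_t$ be the empirical measure of a self-interacting diffusion on a compact Riemannian manifold. Bena\"{\i}m and Raimond proved a central limit theorem for $\mu_t$, assuming that it converges almost surely to a deterministic measure at which the linearized dynamics is coercive. Both assumptions are removed here. For every symmetric interaction, $\mu_t$ converges almost surely, and its distance to the random limit is of exact order $t^{-1/2}$, $(\log t/t)^{1/2}$, $t^{-\rho}$ or $(\log t)^{-\alpha}$. Which case occurs depends only on the limit. For an arbitrary interaction we obtain a corresponding classification on the event of convergence, and a necessary and sufficient condition for the central limit theorem. When this condition fails, Gaussian fluctuations are in general recovered by centering $\mu_t$ on a random trajectory of the limiting differential equation.

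\section{Introduction}

\subsection*{Self-interacting diffusions}

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d\ge1$, without boundary. The interaction $V$ is a continuous function on $M\times M$, of class $C^2$ in the first variable, with jointly continuous derivatives. Put $V_x(y)=V(x,y)$ and $V\mu(x)=\int V_x\,d\mu$. Take smooth vector fields $(e_i)$ such that $\sum_ie_i^2$ is the Laplacian $\Delta_M$, and independent Brownian motions $(B^i)$. We study the solution of\footnote{The factor $1/2$ is the one in \cite{br3}. It is not displayed in \cite{br4}, but the formulas there that involve $\Pi$ correspond to this normalization.}
$$dX_t=\sum_ie_i(X_t)\circ dB^i_t-\frac12\nabla(V\mu_t)(X_t)\,dt,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds .$$
This process was constructed by Bena\"{\i}m, Ledoux and Raimond \cite{blr}. Our subject is the speed at which $\mu_t$ converges.

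\subsection*{Notation and Background}

\paragraph{Standing Notation}
We write $\cM(M)$ for the finite signed measures on $M$, $\cP(M)$ for the probability measures with the weak topology, and $\lambda$ for the Riemannian probability. The integral of $f$ against $\mu$ is $\mu f$. Set
$$\xi(f)=\frac{e^{-f}}{\lambda(e^{-f})},\qquad \Pi(\mu)=\xi(V\mu)\lambda,\qquad F(\mu)=-\mu+\Pi(\mu),$$
and let $\Fix$ be the set of zeros of $F$. It is shown in \cite{blr} that, in logarithmic time, $\mu_t$ asymptotically follows the equation
\begin{equation}\label{ode}\dot\nu=F(\nu).\end{equation}
The two results below are our starting point.

\begin{theorem}[\cite{br3}]\label{old1}
If $V$ is symmetric, the limit points of $(\mu_t)$ almost surely form a compact connected subset of $\Fix$.
\end{theorem}

This gives convergence when the fixed points are isolated, which is the case for generic $V$. It does not do so in general, and fixed points need not be isolated when $V$ is invariant under a continuous group of isometries.

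\begin{theorem}[\cite{br4}]\label{old2}
Assume that
\begin{description}
\item[(H1)] $\mu_t$ converges almost surely to a deterministic measure $\mu^*$;
\item[(H2)] the operator $\mathsf Gf(x)=f(x)/2+{\rm Cov}_{\mu^*}(V_x,f)$ is coercive on $L^2(\hat\lambda)$, for some probability $\hat\lambda$ whose density is bounded above and below.
\end{description}
Put $\Delta_t=e^{t/2}(\mu_{e^t}-\mu^*)$. For $g_1,\dots,g_n\in C(M)$, the process $(\Delta_{t+s}g_1,\dots,\Delta_{t+s}g_n,V\Delta_{t+s})_{s\ge0}$ converges in law to a stationary Ornstein-Uhlenbeck process as $t\to\infty$.
\end{theorem}

More recently, Holbach and Raimond \cite{hr} obtained polynomial upper bounds for repelling interactions with a slowly growing weight. For stochastic approximation in finite dimension, central limit theorems conditional on convergence to a given stable equilibrium are due to Pelletier \cite{pel} and, with Markovian noise, to Fort \cite{fort}. The three regimes separated by the eigenvalue $1/2$ are known at such an equilibrium; see Zhang \cite{zhang}. In the present paper the dimension is infinite, and the limit may be random, non-isolated and degenerate. We also show that the leading coefficients do not vanish, so that the rates are exact.

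Several of our tools come from earlier work. The martingale decomposition is that of \cite{blr,br4}. Shadowing of a stochastic algorithm by a trajectory is discussed in \cite[Section 8]{ben99}. The gradient inequality is the one of \L ojasiewicz and Simon \cite{simon}; it was applied to finite dimensional algorithms in \cite{tadic,ben16}. Proposition \ref{null} extends the theorems on avoidance of traps of \cite{pem,bd,br3}. Exact rates for slowly converging, perturbed, analytic gradient flows were found by Choi and Hung \cite{ch}, building on Kurdyka, Mostowski and Parusi\'nski \cite{kmp}.

\subsection*{Organisation of the paper}

Section \ref{sec:ou} describes the linearization of (\ref{ode}), divides the fixed points into regular and singular ones, and defines the limiting Gaussian process. The results are stated in Section \ref{sec:main}, together with examples. They assume neither (H1) nor (H2). Their proofs occupy Section \ref{sec:proof}. The appendix, Section \ref{sec:app}, contains a lemma on martingales and a proposition on gradient flows.

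\medskip
The letter $K$ stands for a finite constant, which may depend on a fixed point under consideration. The letters $C$ and $c$ stand for positive finite constants that may depend on the sample path, as may the constants in $O(\cdot)$ unless otherwise stated.

\section{The linearized dynamics and the process $Z$}\label{sec:ou}

\subsection{The generator $A_\mu$ and the covariance $\hC_\mu$}

For $\mu\in\cP(M)$, let $A_\mu=\frac12\Delta_M-\frac12\la\nabla V\mu,\nabla\cdot\ra$. For $f\in C(M)$, let $\Q_\mu f$ solve
$$-A_\mu\Q_\mu f=f-\Pi(\mu)f,\qquad\Pi(\mu)\Q_\mu f=0 .$$
By \cite{blr} and \cite[Section 2.2 and Lemma 4.1]{br4}, the function $\Q_\mu f$ is $C^1$, the map $\mu\mapsto\nabla\Q_\mu f$ is continuous for the uniform norm, and
$$\|\Q_\mu f\|_\infty+\|\nabla\Q_\mu f\|_\infty\le K\|f\|_\infty$$
uniformly in $\mu$. Let $\Q^0$ be the operator obtained for $V=0$, and set $|f|_*=\|\nabla\Q^0f\|_\infty$. Applying $\Q_\mu$ to $-A_\mu\Q^0f=f-\lambda f+\frac12\la\nabla V\mu,\nabla\Q^0f\ra$ gives
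\begin{equation}\label{star}\|\nabla\Q_\mu f\|_\infty\le K|f|_* .\end{equation}
The form
$$\hC_\mu(f,g)=\int\la\nabla\Q_\mu f,\nabla\Q_\mu g\ra\,d\Pi(\mu)$$
is jointly continuous in $(\mu,f,g)$, and $\hC_\mu(f,f)=0$ only for constant $f$. We extend it bilinearly to complex functions.

\subsection{The space $\BB$}

Fix a compact set $\cG\subset C(M)$ that contains every $V_x$, spans a dense subspace, and satisfies
\begin{equation}\label{entropy}\int_0^1\sqrt{\log n(\eps)}\,d\eps<\infty,\end{equation}
where $n(\eps)$ is the number of $|\cdot|_*$-balls of radius $\eps$ needed to cover $\cG$.

\begin{example}\label{exG}\rm
One may take for $\cG$ the closure of the union of $\{V_x\}$, any finite subset of $C(M)$, and the unit ball of the H\"older space $C^s(M)$, with $s>\max(0,d/2-1)$. Indeed, $x\mapsto V_x$ is Lipschitz. For non-integer $s'<s$, Schauder's estimates show that $\nabla\Q^0$ maps the ball to a bounded set of $C^{s'+1}$. The logarithm of the covering number of such a set in the uniform norm is $O(\eps^{-d/(s'+1)})$. In particular, when $d\le3$ the unit ball of Lipschitz functions is allowed.
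\end{example}

Put $\|m\|=\sup_{g\in\cG}|mg|$, and let $\BB$ be the closure of $\cM(M)$ in $C(\cG)$. By Ascoli's theorem the inclusion of $\cM(M)$, with the total variation norm, in $\BB$ is compact. On $\cP(M)$ the norm induces the weak topology. We identify $\ell\in\BB^*$ with the continuous function $x\mapsto\ell(\delta_x)$.

Since $V$ extends to a bounded operator from $\BB$ to $C(M)$, the map $F$ extends to a real analytic map on $\BB$. Its derivative is $-L_m$, where
$$L_m=I+T_m,\qquad T_mw=\big(Vw-\Pi(m)(Vw)\big)\,\Pi(m).$$
This derivative is bounded, so (\ref{ode}) defines a flow on $\BB$. The flow leaves $\cP(M)$ positively invariant.

\subsection{The operator $L_a$}

Let $a\in\Fix$. As $T_a$ is compact, the spectrum of $L=L_a$ consists of $1$ and of eigenvalues of finite multiplicity that can accumulate only at $1$. For an eigenvalue $z\ne1$, let $P_z$ be the spectral projection. The {\em index} of $z$ is the least $k$ such that $(L-z)^kP_z=0$. For $\gamma<1$, let $k(\gamma)$ be the largest index of an eigenvalue with real part $\gamma$. We call $\gamma<1$ a {\em gap value} of $a$ if there is no such eigenvalue.

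The range of $P_z$ lies in that of $T_a$. It therefore consists of measures with continuous density and zero mass, and does not depend on $\cG$. If $P$ is a finite sum of such projections, a nonzero functional $\ell=\ell P$ cannot be a constant function. Hence
\begin{equation}\label{nondeg}\ell=\ell P\ne0\quad\Longrightarrow\quad\hC_a(\ell,\bar\ell)>0 .\end{equation}

Let $n_0(a)$ be the total algebraic multiplicity of the eigenvalues with real part at most $0$. We say that $a$ is {\em regular} if $\Fix$ is, near $a$, a submanifold of dimension $n_0(a)$. Otherwise $a$ is {\em singular}. We also set
$$\rho(a)=\min\{{\rm Re}\,z:\ z\hbox{ in the spectrum of }L_a,\ {\rm Re}\,z>0\}\in(0,1].$$

Write $\BB=\BB_0\oplus\BB_1$, with projections $P^0$ and $P^1$, according to whether ${\rm Re}\,z\le0$ or ${\rm Re}\,z>0$. The implicit function theorem gives an analytic map $\psi$, from a neighborhood of $0$ in $\BB_0$ to $\BB_1$, such that $\psi(0)=0$, $D\psi(0)=0$ and $P^1F(a+h+\psi(h))=0$. With $b(h)=F(a+h+\psi(h))$, we have near $a$
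\begin{equation}\label{LS}\Fix=\{a+h+\psi(h):\ b(h)=0\}.\end{equation}
So $a$ is regular if and only if $b\equiv0$ near $0$, and in that case $\BB_0=\ker L$.

\begin{lemma}\label{strata}
The set $\Fix$ is a countable union of finite dimensional analytic submanifolds. If $\Sigma\subset\Fix$ is a submanifold and $a\in\Sigma$, then $T_a\Sigma\subset\ker L_a$. If $a$ is singular, then $\dim\Sigma<n_0(a)$.
\end{lemma}
\prf On a connected analytic manifold, an analytic function that is not identically zero has finite order at each point. Its zeros are thus covered by countably many hypersurfaces, on each of which some partial derivative vanishes with nonzero gradient. Induction on the dimension and (\ref{LS}) give the first claim. The second follows by differentiating $F=0$ along $\Sigma$. Finally, if $\dim\Sigma=n_0(a)$, then near $a$ the set $\Sigma$ is open in the graph of $\psi$, so that $b\equiv0$. \qed

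\subsection{The process $Z$}

By (\ref{star}), (\ref{entropy}) and Dudley's theorem \cite[Chapter 11]{lt}, there is a Brownian motion $(W_t)_{t\in\RR}$ in $C(\cG)$ with covariance $\hC_a$. Moreover $\E\sup_{0\le t\le1}\|W_t\|\le K$ uniformly in $a$. It takes values in $\BB$, because every functional that vanishes on $\BB$ gives a variable with zero variance. Integrals of piecewise $C^1$ operator valued functions against a continuous path are always defined by integration by parts.

Suppose that $1/2$ is a gap value of $a$. Put $G=L-1/2$, let $P$ be the spectral projection of $L$ for $\{{\rm Re}\,z<1/2\}$, and define
$$\Gamma_a(u)=\begin{cases}e^{-uG}(I-P),&u\ge0,\\-e^{-uG}P,&u<0,\end{cases}\qquad\quad Z_t=\int_{\RR}\Gamma_a(t-u)\,dW_u .$$
The kernel $\Gamma_a$ decays exponentially on both sides. Thus $Z$ is a stationary Gaussian solution of $dZ=-GZ\,dt+dW$, with
$$\E[\ell(Z_0)^2]=\int_\RR\hC_a\big(\ell\Gamma_a(u),\ell\Gamma_a(u)\big)\,du .$$
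When $P=0$ it is the usual Ornstein-Uhlenbeck process. In general $PZ_t$ depends on the future of $W$.

Suppose now that $1/2$ is not a gap value. Put $k=k(1/2)$ and $D_z=(L-z)^{k-1}P_z$. Let $Z^{\rm cr}$ be the centered Gaussian variable, with values in a finite dimensional subspace of $\BB$, such that
\begin{equation}\label{critvar}
\E[\ell(Z^{\rm cr})^2]=\frac1{(2k-1)((k-1)!)^2}\sum_{{\rm Re}\,z=1/2}\hC_a(\ell D_z,\overline{\ell D_z}).
\end{equation}
By (\ref{nondeg}) it is almost surely nonzero.

\section{The rate of convergence of $\mu_t$}\label{sec:main}

Let $\Omega_c$ be the event that $\mu_t$ converges. On $\Omega_c$ the limit $\mu_\infty$ belongs to $\Fix$. In this section $L$, $\rho$, $k(\cdot)$, $Z$ and $Z^{\rm cr}$ are those of $a=\mu_\infty$. We say that $Y_t$ converges {\em stably} on an event $A$ to a variable with law $\kappa_{\mu_\infty}$ if
$$\E[\chi\one_A\varphi(Y_t)]\to\E[\chi\one_A\,\kappa_{\mu_\infty}\varphi]$$
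for every bounded random variable $\chi$ and every bounded continuous $\varphi$.

\begin{theorem}\label{main}
Let $V$ be arbitrary. Almost surely on $\Omega_c$, no eigenvalue of $L$ has negative real part. Moreover:
\begin{description}
\item[(i)] On the event that $\mu_\infty$ is regular and $\rho>1/2$, the process
$$\big(e^{(t+s)/2}(\mu_{e^{t+s}}-\mu_\infty)\big)_{s\ge0}$$
converges stably in $C(\RR^+,\BB)$ to $Z$.
\item[(ii)] On the event that $\mu_\infty$ is regular and $\rho=1/2$, the variable
$$\frac{\sqrt t}{(\log t)^{k(1/2)-1/2}}\,(\mu_t-\mu_\infty)$$
converges stably in $\BB$ to $Z^{\rm cr}$.
\item[(iii)] Almost surely on the event that $\mu_\infty$ is regular and $\rho<1/2$, there are $\beta>\rho$ and $\Xi\in\sum_{{\rm Re}\,z=\rho}P_z\BB$ such that
$$\mu_t-\mu_\infty=e^{-(\log t)L}\,\Xi+O(t^{-\beta}),$$
and for large $t$,
$$c\,\frac{(\log t)^{k(\rho)-1}}{t^{\rho}}\le\|\mu_t-\mu_\infty\|\le C\,\frac{(\log t)^{k(\rho)-1}}{t^{\rho}} .$$
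\item[(iv)] Almost surely on the event that $\mu_\infty$ is singular,
$$\frac{\log\|\mu_t-\mu_\infty\|}{\log t}\to0 .$$
\end{description}
\end{theorem}

For symmetric interactions the description is complete.

\begin{theorem}\label{sym}
Let $V$ be symmetric. Then $\mu_t$ converges almost surely. The eigenvalues of $L$ other than $1$ are real and have index one. Thus the normalization in (ii) is $\sqrt{t/\log t}$, and in (iii) $t^\rho(\mu_t-\mu_\infty)\to\Xi\ne0$. Almost surely in case (iv), there are a random rational $\alpha\in(0,1]$ and a random $\Xi\in\ker L\setminus\{0\}$ such that
$$(\log t)^\alpha(\mu_t-\mu_\infty)\to\Xi .$$
\end{theorem}

No analyticity of $V$ is required, since the free energy is an analytic function of the density whatever the kernel.

\begin{corollary}\label{iff}
Let $V$ be arbitrary and suppose that $\PP(\mu_t\to\mu^*)>0$. Conditionally on this event, $\sqrt t(\mu_t-\mu^*)$ is tight in $\BB$ as $t\to\infty$ if and only if every eigenvalue of $L_{\mu^*}$ has real part greater than $1/2$. In that case (i) holds.
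\end{corollary}

If $L_{\mu^*}w=zw$ with $z\ne1$ and $w\neq 0$, then $Vw$ is an eigenfunction of $\mathsf G$ with eigenvalue $z-1/2$. So (H2) implies the condition of the corollary, and Theorem \ref{old2} follows from (i) by applying the map $m\mapsto(mg_1,\dots,mg_n,Vm)$. For $d\le3$, Example \ref{exG} and (i) also give the convergence in law of $\sqrt t\,W_1(\mu_t,\mu_\infty)$, where $W_1$ is the Wasserstein distance.

The next result shows that the slow rates in (iii) and (iv) come entirely from the differential equation.

\begin{theorem}\label{shadow}
Let $V$ be arbitrary. On $\Omega_c$ there is a random solution $\nu$ of (\ref{ode}), with $\nu_t\in\cP(M)$ for large $t$, such that almost surely
$$\|\mu_t-\nu_{\log t}\|=O(t^{-\gamma})\quad\hbox{for every }\gamma<1/2 .$$
For any such $\nu$:
\begin{description}
\item[(i)] On the event that $1/2$ is a gap value of $\mu_\infty$, the process
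$$\big(e^{(t+s)/2}(\mu_{e^{t+s}}-\nu_{t+s})\big)_{s\ge0}$$
converges stably in $C(\RR^+,\BB)$ to $Z$.
\item[(ii)] On the event that $\mu_\infty$ is regular and $1/2$ is not a gap value, $\sqrt t\,(\log t)^{1/2-k(1/2)}(\mu_t-\nu_{\log t})$ converges stably to $Z^{\rm cr}$.
\end{description}
\end{theorem}

\begin{remark}\rm
Two finer questions are left open. For non-symmetric $V$ and a singular limit, Theorem \ref{main} gives only the exponent $0$. Theorem \ref{shadow} gives no limit law when the limit is singular and also has an eigenvalue with real part $1/2$. For non-symmetric $V$ the restriction to $\Omega_c$ is needed, since $\mu_t$ may approach a periodic orbit \cite{blr}.
\end{remark}

\subsection{Examples}

In both examples $M=\RR/2\pi\mathbb Z$, and $\cG$ contains $\cos$ and $\sin$.

\subsubsection{Attraction on the circle}

Let $V(x,y)=-\kappa\cos(x-y)$ with $\kappa>0$, a model from \cite{blr}. If $w=\mu(e^{ix})$, then $\Pi(\mu)(e^{ix})=\phi(\kappa|w|)\,w/|w|$. Here $\phi=I_1/I_0$ is a ratio of Bessel functions; it is strictly concave on $\RR^+$, and $\phi(r)=r/2-r^3/16+O(r^5)$. The spectrum of $L_\lambda$ is $\{1-\kappa/2,1\}$.

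For $\kappa\le2$ the only fixed point is $\lambda$. The rate is $t^{-1/2}$ for $\kappa<1$, $(\log t/t)^{1/2}$ for $\kappa=1$, and $t^{\kappa/2-1}$ for $1<\kappa<2$. For $\kappa=2$ the point $\lambda$ is singular. Equation (\ref{pert}) below then shows that $w_t=(\mu_{e^t}+\zeta_t)(e^{ix})$ satisfies
$$\dot w=-\tfrac12|w|^2w+O(|w|^5)+O(e^{-t/3}).$$
By Theorem \ref{sym}, $|w_t|$ decays like a power of $t$. Hence $\frac d{dt}|w_t|^{-2}\to1$, that is,
$$\sqrt{\log t}\;|\mu_t(e^{ix})|\to1\quad\hbox{a.s.}$$

For $\kappa>2$ the point $\lambda$ is unstable. The limit lies on a circle of regular fixed points, for which $\rho=2-\kappa(1-r^2)$, where $r>0$ solves $r=\phi(\kappa r)$. This number tends to $0$ as $\kappa\downarrow2$ and to $1$ as $\kappa\to\infty$. So (i), (ii) and (iii) all occur again, now with a random limit. Theorem \ref{old2} covers only $\kappa<1$.

\subsubsection{A non-coercive interaction}

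Let $V(x,y)=\kappa\cos x\sin y$. Since $\Pi(\mu)(\sin)=0$ for all $\mu$, equation (\ref{pert}) gives $\mu_t(\sin)\to0$ and then $\mu_t\to\lambda$. As $T_\lambda^2=0$, the central limit theorem holds for every $\kappa$. Yet (H2) fails for $\kappa\ge\pi$, whatever $\hat\lambda$. To see this, note that $g=\sin\cdot\,d\lambda/d\hat\lambda$ is orthogonal to $\cos$ in $L^2(\hat\lambda)$. For $f=\cos/\|\cos\|_{\hat\lambda}-g/\|g\|_{\hat\lambda}$,
$$\la\mathsf Gf,f\ra_{\hat\lambda}=1-\kappa\|\cos\|_{\hat\lambda}\|g\|_{\hat\lambda}\le1-\kappa\,\lambda|\sin\cos|=1-\kappa/\pi .$$

\section{Proof of the main results}\label{sec:proof}

We work on the canonical space of $X$. Set $m_t=\mu_{e^t}$ and $\cF_t=\sigma(X_u:u\le e^t)$. For $\gamma\in\RR$, let $\cC_\gamma$ be the Banach space of continuous paths $x:\RR^+\to\BB$ such that $e^{\gamma s}x_s\to0$, with norm $|x|_\gamma=\sup_se^{\gamma s}\|x_s\|$.

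\subsection{The noise $\zeta$}

For $u\ge1$, define signed measures by $q_uf=\Q_{\mu_u}f(X_u)$ and $q'_uf=(\frac d{du}\Q_{\mu_u}f)(X_u)$. Their total variations are at most $K$ and $K/u$. Define a measure valued process by $\mathsf M_1=0$ and
$$d\mathsf M_u=(\delta_{X_u}-\Pi(\mu_u))\,du+dq_u-q'_u\,du .$$
By It\^o's formula, $\mathsf Mf$ is a martingale with bracket $\int|\nabla\Q_{\mu_u}f(X_u)|^2du$. For these facts see \cite{blr} and \cite[Sections 4.2 and 4.3]{br4}. The process $N_t=\int_1^{e^t}u^{-1/2}d\mathsf M_u$ is continuous in $\BB$, and
\begin{equation}\label{bracket}
\la Nf,Ng\ra_t=\int_0^t\la\nabla\Q_{m_s}f,\nabla\Q_{m_s}g\ra(X_{e^s})\,ds .
\end{equation}

Condition on $\cF_t$. By (\ref{star}), the process $(N_{t+s}-N_t)g$, indexed by $(s,g)\in[0,1]\times\cG$, has sub-Gaussian increments for the distance $K(|s-s'|^{1/2}+|g-g'|_*)$. By (\ref{entropy}) and the entropy bound \cite[Theorems 11.1 and 11.6]{lt}, its expected modulus of continuity tends to $0$, uniformly in $t$ and in the past. The same bound shows that $\omega_t=\sup_{s\le1}\|N_{t+s}-N_t\|$ satisfies $\E[\exp(\omega_t^2/K)|\cF_t]\le2$. The Borel-Cantelli lemma then gives $\omega_t\le C\sqrt{\log(2+t)}$.

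We may therefore define
\begin{equation}\label{zeta}
\zeta_t=\int_t^\infty(\delta_{X_{e^s}}-\Pi(m_s))\,ds=\int_t^\infty e^{-s/2}dN_s+\eps_t .
\end{equation}
Here $\|\eps_t\|\le Ke^{-t}$, as one sees by integrating the term in $dq_u$ by parts. Since $\dot m_t=-m_t+\delta_{X_{e^t}}$, the path $y=m+\zeta$ is $C^1$ and
\begin{equation}\label{pert}\dot y_t=F(m_t).\end{equation}
The rescaled noise $\eta_t=e^{t/2}\zeta_t$ satisfies
\begin{equation}\label{eta}
\eta_t=\frac12\int_0^\infty e^{-u/2}(N_{t+u}-N_t)\,du+e^{t/2}\eps_t .
\end{equation}
Consequently
\begin{equation}\label{etabound}
\|\eta_t\|\le C\sqrt{\log(2+t)},\qquad\E\Big[\sup_{t\le s\le t+1}\|\eta_s\|\,\Big|\,\cF_t\Big]\le K .
\end{equation}
In particular $\zeta\in\cC_\gamma$ for every $\gamma<1/2$. Integrating (\ref{pert}) over $[t,t+1]$ shows that $\mu_\infty\in\Fix$ on $\Omega_c$.

\begin{lemma}\label{noise}
On $\Omega_c$, for all $f,g\in C(M)$ and locally uniformly in $u$,
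\begin{equation}\label{brconv}
\la Nf,Ng\ra_{t+u}-\la Nf,Ng\ra_t\to u\,\hC_{\mu_\infty}(f,g).
\end{equation}
Let $t_n\uparrow\infty$ and $\delta>0$. Almost surely on $\Omega_c$, the law of $\eta_{t_n+\cdot}$ given $\cF_{t_n}$ converges in $\cC_{-\delta}$ to the law of the stationary process
$$U_s=\int_s^\infty e^{-(u-s)/2}dW_u,$$
where $W$ has covariance $\hC_{\mu_\infty}$.
\end{lemma}
\prf For continuous $\varphi$,
$$\int_t^{t+u}\varphi(X_{e^s})\,ds=m_{t+u}\varphi-m_t\varphi+\int_t^{t+u}m_s\varphi\,ds\to u\,\mu_\infty\varphi .$$
Together with (\ref{bracket}) and the continuity of $\mu\mapsto\nabla\Q_\mu f$, this proves (\ref{brconv}).

The bound on the modulus of continuity makes the conditional laws of $N_{t_n+\cdot}-N_{t_n}$ almost surely tight in $C(\RR^+,\BB)$. Apply Lemma \ref{mclt} to rational linear combinations of increments, taken at rational times and tested against a countable dense subset of $\cG$. By (\ref{brconv}), the only limit point is the law of $W$. The conditional moment bounds allow us to truncate the integral in (\ref{eta}) and to restrict $s$ to a bounded interval, with errors that are small uniformly in $n$. The result follows. \qed

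\subsection{A shadowing trajectory}

Fix $a\in\Fix$ and put $R(m)=F(m)+L(m-a)$. Then $R(a)=0$ and $DR(a)=0$, so $R$ is $K\delta$-Lipschitz on the ball of center $a$ and small radius $\delta$.

Let $\gamma$ be a gap value, let $P$ be the projection for $\{{\rm Re}\,z<\gamma\}$, and put $\bar P=I-P$. The operator
$$\cI g(s)=\int_0^se^{-(s-u)L}\bar Pg_u\,du-\int_s^\infty e^{-(s-u)L}Pg_u\,du$$
is bounded on $\cC_\gamma$. For $g\in\cC_\gamma$, the solutions in $\cC_\gamma$ of $\dot x=-Lx+g$ are exactly the paths
\begin{equation}\label{perron}x_s=e^{-sL}\bar Px_0+\cI g(s).\end{equation}
They satisfy
\begin{equation}\label{perron2}
|x|_\gamma\le K(\|x_0\|+|g|_\gamma),\qquad Px_0=-\int_0^\infty e^{sL}Pg_s\,ds .
\end{equation}
Until the end of Section \ref{sec:reg} we argue on $\Omega_c$ and take $a=\mu_\infty$.

\begin{lemma}\label{boot}
Let $\nu$ solve (\ref{ode}). Suppose that $0<\gamma<\gamma'<1/2$ and that $[\gamma,\gamma']$ consists of gap values. If $m-\nu\in\cC_\gamma$, then $m-\nu\in\cC_{\gamma'}$.
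\end{lemma}
\prf Write $F(m_t)-F(\nu_t)=-(L+B_t)(m_t-\nu_t)$, where $B_t\to0$ in operator norm. Then $x=y-\nu$ solves $\dot x=-Lx-Bx+(L+B)\zeta$. Move the origin of time so far that $\sup\|B_t\|$ is small. The map
$$x'\mapsto e^{-\cdot L}\bar Px_0+\cI(-Bx'+(L+B)\zeta)$$
is then a contraction both of $\cC_\gamma$ and of $\cC_{\gamma'}\subset\cC_\gamma$. Its two fixed points coincide, and by (\ref{perron}) they equal $x$. \qed

\begin{lemma}\label{exist}
There is a solution $\nu$ of (\ref{ode}), in $\cP(M)$ for large times, such that $m-\nu\in\cC_\gamma$ for every $\gamma<1/2$.
\end{lemma}
\prf Choose $\gamma\in(0,1/2)$ such that $[\gamma,1/2)$ consists of gap values. Move the origin of time to an integer $n$, and consider
$$x\mapsto e^{-\cdot L}\bar P(y_0-a)+\cI\big(L\zeta+R(m)-R(y-x)\big).$$
For $\delta$ small and $n$ large, this map is $\frac12$-Lipschitz on the ball of radius $\delta$ in $\cC_\gamma$. The image of $0$ has norm at most $K(\|y_0-a\|+|\zeta|_\gamma)$, which tends to $0$ as $n\to\infty$. Hence there is a fixed point $x$, whose norm also tends to $0$. By (\ref{pert}) and (\ref{perron}), $\nu=y-x$ solves (\ref{ode}).

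Moreover $\nu_0-a$ is a small element of the finite dimensional space $P\BB$. It has zero mass and a uniformly small density, while the density of $a$ is bounded below. So $\nu_0\in\cP(M)$. Lemma \ref{boot} gives the decay. Taking the first suitable rational $\gamma$ and the first suitable $n$ makes $\nu$ measurable, as a limit of Picard iterates. \qed

\subsection{Regular limits}\label{sec:regl}

We shall use the following remark. If the spectrum of $L$ on an invariant subspace lies in $\{{\rm Re}\,z>\gamma\}$, there is an equivalent norm on that subspace for which $\|e^{-sL}\|\le e^{-\gamma s}$ for $s\ge0$. In this norm, a solution of $\dot w=-Lw+g$ satisfies $\frac d{dt}\|w\|\le-\gamma\|w\|+\|g\|$ almost everywhere. Likewise, if the spectrum lies in $\{{\rm Re}\,z<\gamma\}$, there is a norm for which $\frac d{dt}\|w\|\ge-\gamma\|w\|-\|g\|$.

\begin{lemma}\label{regular}
If $a$ is regular, then $m-a\in\cC_\gamma$ for every $\gamma<\min(\rho,1/2)$. If moreover $\rho<1/2$, there are $\beta>\rho$ and $\Xi\in\sum_{{\rm Re}\,z=\rho}P_z\BB$ such that $m_t-a=e^{-tL}\Xi+O(e^{-\beta t})$.
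\end{lemma}
\prf Write $y_t=a+h_t+\psi(h_t)+w_t$, with $h_t\in\BB_0$ and $w_t\in\BB_1$. Since $b\equiv0$, we have $\dot y=-Lw+o(\|w\|)+O(e^{-t/3})$. Projecting gives
$$\dot h=o(\|w\|)+O(e^{-t/3}),\qquad\dot w=-Lw+o(\|w\|)+O(e^{-t/3}).$$
So $w$ decays exponentially, and so does $h_t=-\int_t^\infty\dot h$. Lemma \ref{boot} with $\nu\equiv a$ proves the first claim.

If $\rho<1/2$, choose $\beta\in(\rho,\min(2\rho,1/2))$ such that $(\rho,\beta]$ consists of gap values. Then $g=L\zeta+R(m)\in\cC_\beta$. With $\cI$ taken at $\beta$, the path $y-a-\cI g$ solves $\dot x=-Lx$, so it equals $e^{-tL}x_0$. As it tends to $0$, the vector $x_0$ has no component in $\BB_0=\ker L$. Take $\Xi=\sum_{{\rm Re}\,z=\rho}P_zx_0$. \qed

\subsection{Convergence in law}\label{sec:reg}

We prove Theorem \ref{shadow}. Lemma \ref{exist} gives the existence of $\nu$. Let $\nu$ be any solution as in the statement, and put
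$$\Delta_t=e^{t/2}(m_t-\nu_t),\qquad x_t=\Delta_t+\eta_t,\qquad r_t=e^{t/2}(R(m_t)-R(\nu_t)).$$
Then $x_t=O(e^{\eps t})$ for every $\eps>0$, and
\begin{equation}\label{scaled}
\dot x=-Gx+L\eta+r,\qquad\|r_t\|\le C(\|m_t-a\|+\|\nu_t-a\|)\,\|\Delta_t\| .
\end{equation}

\subsubsection{The case where $1/2$ is a gap value}

By a countable decomposition, we may restrict to an event on which $\|\Gamma_a(u)\|\le Ce^{-2\delta|u|}$ for a deterministic $\delta>0$. For $s\ge t/2$, (\ref{perron}) gives
$$x_s=\Gamma_a(s-t/2)\,x_{t/2}+\int_{t/2}^\infty\Gamma_a(s-u)(L\eta_u+r_u)\,du .$$
We use the norm $\|x\|_{(t)}=\sup_{s\ge t/2}e^{-\delta|s-t|}\|x_s\|$, which is finite for $x$. Convolution with $\Gamma_a$ is bounded for this norm, uniformly in $t$. The first term has norm at most $Ce^{-\delta t/2}\|x_{t/2}\|$, which tends to $0$. Also $\|r\|_{(t)}\le o(1)(\|x\|_{(t)}+\|\eta\|_{(t)})$, and $\E\|\eta\|_{(t)}\le K$ by (\ref{etabound}).

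It follows that $\|x\|_{(t)}$ is bounded in probability, and then that $\|r\|_{(t)}\to0$ in probability. Thus
$$\Delta_{t+s}=-\eta_{t+s}+\int_{-t/2}^\infty\Gamma_a(s-u)L\eta_{t+u}\,du+o(1)$$
in probability, locally uniformly in $s$.

By (\ref{etabound}), restricting the integral to $|u|\le S$ makes an error that is small in probability for large $S$, uniformly in $t$. Lemma \ref{noise}, applied at time $t-S$, shows that $(a,\eta_{t+\cdot})$ converges stably to $(a,U)$ on bounded time intervals. The truncated expression is continuous in $(a,\eta)$ on the open set where $1/2$ is a gap value. So $\Delta_{t+\cdot}$ converges stably to
$$-U_s+\int_\RR\Gamma_a(s-u)LU_u\,du .$$
Since $dW=\frac12U\,du-dU$ and $\Gamma_a$ has the jump $I$ at $0$, an integration by parts identifies this process with $Z$. This proves (i).

\subsubsection{The critical case}

Now $a$ is regular, so $r$ decays exponentially by Lemma \ref{regular} and (\ref{scaled}). We restrict to an event on which $k=k(1/2)$ is deterministic, and on which a deterministic closed rectangle $\mathcal R\subset\{0<{\rm Re}\,z<1\}$, symmetric about the real axis, contains the eigenvalues with real part $1/2$ in its interior and no others. Countably many such events suffice. For $m\in\BB$, let $P_m^{\mathcal R}$ be the spectral projection of $L_m$ for $\mathcal R$, and put
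$$\Psi_m(u)=e^{-u(L_m-1/2)}P_m^{\mathcal R}.$$
For $m=a$,
\begin{equation}\label{jordan}
\Psi_a(u)=\frac{(-u)^{k-1}}{(k-1)!}\sum_{{\rm Re}\,z=1/2}e^{-iu\,{\rm Im}\,z}D_z+O(u^{k-2})\qquad(u\to\infty).
\end{equation}

Solve (\ref{scaled}) forward in time on $\{{\rm Re}\,z>1/2\}$ and backward on $\{{\rm Re}\,z<1/2\}$. By (\ref{etabound}) this gives $(I-P_a^{\mathcal R})\Delta_t=O(\sqrt{\log t})$. By (\ref{zeta}), the path $Y_t=P_a^{\mathcal R}(\Delta_t+e^{t/2}\eps_t)$ satisfies
$$dY=-GY\,dt+P_a^{\mathcal R}dN+O(e^{-ct})\,dt .$$
Put $\tau=t^{1/4}$. Summing the contributions of the unit intervals before $\tau$, we get
$$\Delta_t=\int_\tau^t\Psi_a(t-s)\,dN_s+O\big(t^{k-3/4}\sqrt{\log t}\big).$$

The integrand is not adapted, so we modify it. By Lemma \ref{regular}, $\|m_\tau-a\|=O(t^{-n})$ for every $n$. On the circles of radius $1/t$ around the critical eigenvalues, the resolvent of $L_a$ is $O(t^k)$. Cauchy's formula on these circles shows that $\Psi_{m_\tau}-\Psi_a$ and its derivative are $O(t^{-n})$ on $[0,t]$, for every $n$. We may thus replace $\Psi_a$ by $\Psi_{m_\tau}$, which is $\cF_\tau$-measurable.

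For $\ell\in\BB^*$, the variable $t^{1/2-k}\int_\tau^t\ell\Psi_{m_\tau}(t-s)\,dN_s$ is an It\^o integral. By (\ref{jordan}), its bracket is, up to $o(1)$, a finite combination of terms
$$\frac1t\int_\tau^t(1-s/t)^{2k-2}e^{-i(t-s)\,{\rm Im}(z-z')}\,d\la N(\ell D_z),N(\overline{\ell D_{z'}})\ra_s .$$
Integrating by parts on unit intervals and using (\ref{brconv}), we may replace the differential by $\hC_a(\ell D_z,\overline{\ell D_{z'}})\,ds$. The terms with $z\ne z'$ then tend to $0$, and the bracket converges to (\ref{critvar}). Lemma \ref{mclt} gives the stable convergence of $t^{1/2-k}\ell(\Delta_t)$ for each $\ell$, hence jointly for finitely many $\ell$. Up to a negligible error, $t^{1/2-k}\Delta_t$ lies in the finite dimensional space $P_a^{\mathcal R}\BB$. After one more countable decomposition, finitely many deterministic functionals separate the points of this space. This proves (ii). \qed

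\subsection{Events of probability zero}

The lower bounds are obtained by comparing two conditionally independent continuations of the same past. In this section $a\in\Fix$ is deterministic. For a gap value $\gamma<1/2$ with projection $P$, define a bounded operator on $\cC_\gamma$ by
$$\Lambda\theta=P\theta_0+\int_0^\infty e^{sL}PL\theta_s\,ds .$$

\begin{lemma}\label{criterion}
Let $\ell=\ell P\ne0$. There is $\eps_0>0$ with the following property. Let $A\subset\Omega_c\cap\{\|\mu_\infty-a\|<\eps_0\}$, and let $A_n$ be events such that $\one_{A_n}\to\one_A$ almost surely. Suppose that any two paths in $A_n$ with the same value of $m_n$ satisfy
\begin{equation}\label{cone}
|\ell\Lambda\theta|\le\eps_0|\theta|_\gamma,\qquad\hbox{where }\theta=\zeta_{n+\cdot}-\zeta'_{n+\cdot}.
\end{equation}
Then $\PP(A)=0$.
\end{lemma}
\prf Let $W$ have covariance $\hC_\pi$, with $\pi\in\Fix$, and put $\tilde U_s=e^{-s/2}U_s$. Then $\E|\tilde U|_\gamma\le K$. Moreover
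$$\ell\Lambda\tilde U=\int_0^\infty e^{-s/2}\,\ell e^{sL}P\,dW_s$$
is Gaussian. By (\ref{nondeg}) and the continuity of $\hC$, its variance is bounded below for $\pi$ near $a$. So for $\eps_0$ small and $\|\pi-a\|<\eps_0$, the closed cone defined by (\ref{cone}) has probability at most $1/2$ for the law of $\tilde U$.

Draw two independent paths from the conditional law given $\cF_n$. By Lemma \ref{noise}, almost surely on $A$ the law of $e^{n/2}\theta$ converges in $\cC_\gamma$ to that of $\sqrt2\,\tilde U$, with $\pi=\mu_\infty$. The portmanteau theorem gives $\limsup\PP(A_n|\cF_n)^2\le1/2$ on $A$. But $\PP(A_n|\cF_n)\to\one_A$ almost surely, by Hunt's lemma (recalled in Section \ref{sec:app}). \qed

The next lemma is deterministic. Let $\Sigma\subset\Fix$ be a submanifold through $a$ with $T_a\Sigma\subset P\BB$. Call $(m,\zeta,\pi)$ a {\em $\delta$-triple} if $m$ and $\zeta$ are continuous paths on $\RR^+$, $\pi\in\Sigma$, and
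$$(m+\zeta)^{\displaystyle\cdot}=F(m),\quad m-\pi\in\cC_\gamma,\quad\zeta\in\cC_\gamma,$$
$$\sup_s\|m_s-a\|\le\delta,\quad\|\pi-a\|\le\delta,\quad|\zeta|_\gamma\le\delta .$$

\begin{lemma}\label{pairs}
Let $\delta$ be small. Consider two $\delta$-triples with $m_0=m'_0$, and put $x=m-\pi$, $x'=m'-\pi'$ and $\theta=\zeta-\zeta'$. With $K$ independent of $\delta$,
$$|x|_\gamma\le K\delta,\qquad|x-x'|_\gamma+\|\pi-\pi'\|\le K|\theta|_\gamma,$$
$$\|P(\pi-\pi')-\Lambda\theta\|\le K\delta|\theta|_\gamma .$$
\end{lemma}
\prf The path $x+\zeta$ solves $\dot w=-Lw+L\zeta+R(m)-R(\pi)$. By (\ref{perron2}), $|x|_\gamma\le K\delta+K\delta|x|_\gamma$, which gives the first bound.

Put $v=x-x'$. The path $w=v+\theta$ starts from $\theta_0-(\pi-\pi')$ and solves $\dot w=-Lw+L\theta+r$, where
$$r=\int_0^1\big[DR(\pi+\sigma x)x-DR(\pi'+\sigma x')x'\big]\,d\sigma .$$
We have $\|r_s\|\le K\delta\|v_s\|+K\|\pi-\pi'\|\,\|x'_s\|$, and so $|r|_\gamma\le K\delta(|v|_\gamma+\|\pi-\pi'\|)$. The inequality in (\ref{perron2}) now gives $|v|_\gamma\le K(|\theta|_\gamma+\|\pi-\pi'\|)$. The identity in (\ref{perron2}) gives
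$$\|P(\pi-\pi')-\Lambda\theta\|\le K|r|_\gamma\le K\delta(|\theta|_\gamma+\|\pi-\pi'\|).$$
Finally,
\begin{equation}\label{flat}
{\rm dist}(\pi-\pi',T_a\Sigma)\le K\delta\|\pi-\pi'\| .
\end{equation}
Thus $\|\pi-\pi'\|\le2\|P(\pi-\pi')\|$, and the previous bound yields $\|\pi-\pi'\|\le K|\theta|_\gamma$. \qed

\begin{proposition}\label{null}
The following hold almost surely on $\Omega_c$.
\begin{description}
\item[(i)] No eigenvalue of $L_{\mu_\infty}$ has negative real part.
\item[(ii)] Let $\Sigma\subset\Fix$ be a given submanifold. If $\mu_\infty\in\Sigma$ and $\dim\Sigma<n_0(\mu_\infty)$, then $m-\mu_\infty$ belongs to no $\cC_\gamma$ with $\gamma>0$.
\item[(iii)] If $\mu_\infty$ is regular and $\rho<1/2$, then $(L_{\mu_\infty}-z)^{k-1}P_z\Xi\ne0$ for each eigenvalue $z$ with real part $\rho$, where $k$ is the index of $z$.
\end{description}
\end{proposition}
\prf In each case we cover the bad event by countably many events of the form $\mathcal E\cap\{\mu_\infty\in S\}$, with $S\subset\Fix$. By the Lindel\"of property, it is enough to find for each $a\in S$ some $\delta>0$ such that
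$$A=\mathcal E\cap\{\mu_\infty\in S,\ \|\mu_\infty-a\|<\delta\}$$
is negligible. We apply Lemma \ref{criterion} at a gap value $\beta<1/2$ of $a$, with
$$A_n=A\cap\Big\{\sup_{s\ge n}\|m_s-a\|\le\delta,\ |\zeta_{n+\cdot}|_\beta\le\delta\Big\}.$$
It suffices to find $\ell$, independent of $\delta$, such that $|\ell\Lambda\theta|\le K\delta|\theta|_\beta$ for pairs of paths in $A_n$ with the same $m_n$. We move the origin of time to $n$.

\smallskip
(i) Fix a rational $\beta<0$. Let $S$ be the set of fixed points for which $\beta$ is a gap value and $P\ne0$, and let $\mathcal E=\Omega_c$. Use Lemma \ref{pairs} with $\gamma=\beta$, $\Sigma=\{a\}$ and $\pi=\pi'=a$. Bounded paths belong to $\cC_\beta$, so the lemma applies and gives $\|\Lambda\theta\|\le K\delta|\theta|_\beta$. Any $\ell=\ell P\ne0$ will do.

\smallskip
(ii) Fix a rational $\beta\in(0,1/2)$. Let $S$ be the set of $a\in\Sigma$ for which $\beta$ is a gap value and $n_0(a)>\dim\Sigma$, and let $\mathcal E=\{m-\mu_\infty\in\cC_\beta\}$. For $a\in S$, the space $T_a\Sigma$ is a proper subspace of $P\BB$. Choose $\ell=\ell P\ne0$ vanishing on it. Use Lemma \ref{pairs} with $\gamma=\beta$, taking for $\pi$ and $\pi'$ the limits of the two paths. With (\ref{flat}), it gives $|\ell\Lambda\theta|\le K\delta|\theta|_\beta$.

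\smallskip
(iii) Fix integers $p,k$ and a closed disc in $\{0<{\rm Re}\,z<1/2\}$ with rational center and radius. Let $S$ be the set of regular $\pi$ for which this disc contains exactly one eigenvalue $z(\pi)$, which is interior and has real part $\rho(\pi)$, multiplicity $p$ and index $k$. The projection $P_\pi$ attached to the disc is locally analytic in $\pi$. Hence
$$z(\pi)=\frac1p{\rm tr}(L_\pi P_\pi)\quad\hbox{and}\quad D(\pi)=(L_\pi-z(\pi))^{k-1}P_\pi$$
are locally Lipschitz on $S$. Let $\mathcal E=\{D(\mu_\infty)\Xi=0\}$.

For $a\in S$, choose gap values $\gamma,\beta$ with $0<\gamma<\rho(a)<\beta<\min(2\gamma,1/2)$. Take for $\Sigma$ a neighborhood of $a$ in $\Fix$. For $\delta$ small, Lemma \ref{regular} shows that the paths in $A_n$, together with their limits, are $\delta$-triples at $\gamma$.

Put $R_\pi(x)=F(\pi+x)+L_\pi x$. Since $D(\pi)L_\pi=z(\pi)D(\pi)$,
$$\frac d{ds}\Big[e^{sz(\pi)}D(\pi)(x_s+\zeta_s)\Big]=e^{sz(\pi)}D(\pi)\big(z(\pi)\zeta_s+R_\pi(x_s)\big).$$
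On $\mathcal E$ the expression in brackets tends to $0$. Therefore
\begin{equation}\label{three}
0=D(\pi)x_0+\Lambda_\pi\zeta+\int_0^\infty e^{sz(\pi)}D(\pi)R_\pi(x_s)\,ds,
\end{equation}
where $\Lambda_\pi\zeta=D(\pi)\big(\zeta_0+z(\pi)\int_0^\infty e^{sz(\pi)}\zeta_s\,ds\big)$.

Subtract the identities (\ref{three}) for the two paths, and use Lemma \ref{pairs} and $|\theta|_\gamma\le|\theta|_\beta$. All constants here are deterministic.
\begin{itemize}
\item The first terms differ by $-D(\pi)(\pi-\pi')+(D(\pi)-D(\pi'))x'_0$. This is $O(\delta|\theta|_\beta)$, by (\ref{flat}) and because $D(a)$ vanishes on $T_a\Sigma$.
\item The second terms differ by $\Lambda_a\theta+O(\delta|\theta|_\beta)$, because $\pi\mapsto\Lambda_\pi$ is Lipschitz with values in the operators on $\cC_\beta$.
\item The integrals differ by $O(\delta|\theta|_\beta)$, because $2\gamma>\beta>{\rm Re}\,z(\pi)$, $|R_{\pi'}(x')|_{2\gamma}\le K\delta^2$ and $|R_\pi(x)-R_{\pi'}(x')|_{2\gamma}\le K\delta|\theta|_\beta$.
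\end{itemize}
Thus $\|\Lambda_a\theta\|\le K\delta|\theta|_\beta$. Now $\Lambda_a=D(a)\Lambda$, with $\Lambda$ taken at $\beta$. It remains to take for $\ell$ a nonzero functional of the form ${\rm Re}(\ell_0D(a))$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{iff}}

The first assertion of the theorem is Proposition \ref{null} (i). In cases (i) and (ii), Lemma \ref{regular} allows the choice $\nu\equiv\mu_\infty$ in Theorem \ref{shadow}.

In case (iii), Lemma \ref{regular} gives the expansion. With $k=k(\rho)$, the vector $t^{1-k}e^{\rho t}e^{-tL}\Xi$ equals
$$\frac{(-1)^{k-1}}{(k-1)!}\sum_{{\rm Re}\,z=\rho}e^{-it\,{\rm Im}\,z}(L-z)^{k-1}P_z\Xi+O(1/t).$$
The terms of the sum lie in complementary subspaces, and one of them is nonzero by Proposition \ref{null} (iii). This gives the two-sided bound.

In case (iv), put $a=\mu_\infty$. By Lemma \ref{strata} and Proposition \ref{null} (ii), the path $y-a$ almost surely does not decay exponentially. Fix $0<\gamma<\min(\rho,1/3)$ and $0<\eps<\gamma/5$. Using the norms of Section \ref{sec:regl}, put
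$$p_t=\|P^0(y_t-a)\|,\qquad q_t=\|P^1(y_t-a)\|+e^{-\gamma t}.$$
Since $\dot y=-L(y-a)+o(p+q)$, we have for almost every large $t$
$$\dot p\ge-\eps p-\eps(p+q),\qquad\dot q\le-\gamma q+\eps(p+q).$$
If $p\le q$ at all large times, then $q$ and $p$ decay exponentially, which is excluded. So $p>q$ at some large time. The two inequalities give $\dot p-\dot q\ge-3\eps(p-q)$, and hence $p_t\ge ce^{-3\eps t}$ from that time on. As $\eps$ is arbitrary, (iv) follows.

For the corollary, sufficiency is (i). Conversely, assume tightness. By (iv), $\mu^*$ is regular. Lemma \ref{regular} and Proposition \ref{null} (ii) with $\Sigma=\{\mu^*\}$ then give $n_0(\mu^*)=0$. Finally (ii) and (iii) exclude $\rho(\mu^*)\le1/2$. \qed

\subsection{Proof of Theorem \ref{sym}}

Let $V$ be symmetric. We identify a density with the corresponding measure, and write $|\cdot|$ for the norm of $L^2(\lambda)$ or an equivalent one. Put
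$$u_t=e^{-t}+\int_0^te^{-(t-s)}\xi(Vm_s)\,ds .$$
These probability densities stay in a compact subset of $C(M)$ and are bounded below by a positive constant. By (\ref{pert}), $(y-u)^{\displaystyle\cdot}=-(y-u)+\zeta$. Hence
\begin{equation}\label{ueq}
\|m_t-u_t\|=O(e^{-t/3}),\qquad\dot u_t=F(u_t)+O(e^{-t/3}),
\end{equation}
where the last error has zero mean and is measured in $C(M)$.

The free energy of \cite{br3} is $J(u)=\frac12\lambda(uVu)+\lambda(u\log u)$. It is analytic on the positive functions of $C(M)$. For $\lambda\varphi=0$,
\begin{equation}\label{DJ}
DJ(u)\varphi=\lambda\Big(\varphi\log\frac u{\xi(Vu)}\Big).
\end{equation}
On densities bounded above and below, this gives
\begin{equation}\label{angle}
DJ(u)F(u)\le-K^{-1}|F(u)|^2,\qquad|DJ(u)\varphi|\le K|F(u)|\,|\varphi| .
\end{equation}

\subsubsection{The gradient inequality}

Let $u^*$ be the density of a fixed point. Let $\HH$ be the space of centered functions in $L^2(\lambda)$, with the inner product $\la\varphi,\varphi'\ra=\lambda(\varphi\varphi'/u^*)$. Then
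$$\la L\varphi,\varphi'\ra=\la\varphi,\varphi'\ra+\lambda(\varphi'V\varphi).$$
So $L$ is self-adjoint on $\HH$, which proves the claim on eigenvalues and indices. Also $L$ is invertible on $\HH_1=(\ker L)^\perp$.

The map $F$ is analytic from $u^*+\HH$ to $\HH$. For small $h\in\ker L$, the implicit function theorem gives $\hat u(h)\in u^*+h+\HH_1$, analytic in $h$, such that $b(h):=F(\hat u(h))\in\ker L$. Both $\hat u(h)-u^*-h$ and $b(h)$ are $O(|h|^2)$. Since $\hat u=\xi(V\hat u)-b$, the map $\hat u$ is analytic with values in $C(M)$. Hence $j(h)=J(\hat u(h))-J(u^*)$ is analytic. By (\ref{DJ}), $Dj(h)=-\lambda\big(\log(1+b/\hat u)\,D\hat u(h)\big)$, so that
\begin{equation}\label{gradj}
\nabla j(h)=-b(h)+O(|h|\,|b(h)|).
\end{equation}

\begin{lemma}\label{lsineq}
There is $\vartheta\in(0,1/2]$ such that $|J(u)-J(u^*)|^{1-\vartheta}\le K|F(u)|$ for all probability densities $u$ near $u^*$ in $C(M)$.
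\end{lemma}
\prf Write $u=\hat u(h)+w$ with $w\in\HH_1$. Then
\begin{equation}\label{Fexp}
F(u)=b(h)-Lw+O\big((|h|+|w|)|w|\big).
\end{equation}
So $|F(u)|$ is comparable to $|b(h)|+|w|$. Applying (\ref{angle}) on the segment from $\hat u(h)$ to $u$ gives $|J(u)-J(\hat u(h))|\le K|F(u)|^2$. The classical \L ojasiewicz inequality \cite{bm} states that $|j|^{1-\vartheta}\le K|\nabla j|$ near $0$, for some $\vartheta\in(0,1/2]$. We conclude with (\ref{gradj}). \qed

\subsubsection{Almost sure convergence}

By (\ref{ueq}) and (\ref{angle}), $\frac d{dt}J(u_t)\le-c|F(u_t)|^2+Ce^{-2t/3}$. So $J(u_t)$ converges and $\int_0^\infty|F(u_t)|^2dt<\infty$. By compactness, $(u_t)$ has a limit point $u^*$ with $F(u^*)=0$, and $J(u_t)\to J(u^*)$.

For $C'$ large, $\Theta_t=J(u_t)-J(u^*)+C'e^{-2t/3}$ satisfies
$$-\dot\Theta_t\ge c(|F(u_t)|+e^{-t/3})^2 .$$
It decreases to $0$, and is therefore positive. While $u_t$ is near $u^*$, Lemma \ref{lsineq} gives
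\begin{equation}\label{theta}
\Theta_t^{1-\vartheta}\le C(|F(u_t)|+e^{-t/3}),
\end{equation}
and hence $|\dot u_t|\le-C\frac d{dt}\Theta_t^\vartheta$. On the compact set that contains the path, the $L^2$ and uniform topologies agree. Start from a time at which $|u_t-u^*|+C\Theta_t^\vartheta$ is small enough. The path then never leaves the neighborhood, and has finite length. Thus $u_t\to u^*$, with
\begin{equation}\label{length}|u_t-u^*|\le C\Theta_t^\vartheta ,\end{equation}
and $m_t$ converges by (\ref{ueq}).

\subsubsection{The rate at a singular limit}

Write $u_t=\hat u(h_t)+w_t$. By Proposition \ref{null} (i), $L\ge\rho$ on $\HH_1$. From (\ref{ueq}) and (\ref{Fexp}),
\begin{align*}
\dot h&=b(h)+O\big((|h|+|w|)|w|\big)+O(e^{-t/3}),\\
\dot w&=-Lw+o(|w|+|b(h)|)+O(e^{-t/3}).
\end{align*}
Since $Db(0)=0$, we also have $\frac d{dt}b(h)=o(|w|+|b(h)|)+O(e^{-t/3})$. Hence, for almost every large $t$,
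$$\frac d{dt}\big(|w|-|b(h)|\big)\le-\frac\rho2\big(|w|-|b(h)|\big)+Ce^{-t/3}.$$
So $|w_t|\le|b(h_t)|+Ce^{-ct}$, and consequently
\begin{equation}\label{reduced}
m_t-\mu_\infty=h_t+O(|h_t|^2)+O(e^{-ct}),\qquad\dot h=b(h)+O(|h|\,|b(h)|)+O(e^{-ct}).
\end{equation}

By Theorem \ref{main} (iv), $t^{-1}\log|h_t|\to0$. By (\ref{theta}) and (\ref{length}),
$$|h_t|^{(1-\vartheta)/\vartheta}\le C(|b(h_t)|+e^{-ct}).$$
So $t^{-1}\log|b(h_t)|\to0$ as well, and the last error in (\ref{reduced}) is $o(|h|\,|b(h)|)$. With (\ref{gradj}), we obtain $\nabla j(h_t)\ne0$ and
$$|\dot h+\nabla j(h)|\le C|h|\,|\nabla j(h)|$$
for large $t$, while $j(h)=O(|h|^3)$. By Proposition \ref{gradient}, $t^\alpha h_t$ has a nonzero limit, where $\alpha=1/(q-2)$ for some rational $q\ge3$. The first part of (\ref{reduced}) completes the proof. \qed

\section{Appendix: Martingales and perturbed gradient flows}\label{sec:app}

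\subsection{A conditional central limit theorem}

We use Hunt's lemma in the following form. If $Y_n$ is uniformly bounded, $Y_n\to Y$ almost surely and $t_n\uparrow\infty$, then $\E[Y_n|\cF_{t_n}]\to\E[Y|\cF_\infty]$ almost surely. The next lemma is standard.

\begin{lemma}\label{mclt}
Let $t_n\uparrow\infty$, and let $I_n$ be the terminal value of a continuous local martingale that vanishes up to time $t_n$ and has finite total bracket $\la I_n\ra$. Suppose that $\la I_n\ra\to\sigma^2<\infty$ almost surely on an event $A$. Then, almost surely on $A$, the law of $I_n$ given $\cF_{t_n}$ converges to $\mathcal N(0,\sigma^2)$. In particular $I_n$ converges stably on $A$.
\end{lemma}
\prf Replace $A$ by $A\cap\{\sigma^2<R\}$, and stop each martingale when its bracket reaches $R$. By Hunt's lemma, the conditional probability that this changes $I_n$ tends to $0$ on $A$. We now have $\E[\exp(iuI_n+u^2\la I_n\ra/2)|\cF_{t_n}]=1$. With $s_n=\E[\sigma^2\one_A|\cF_{t_n}]$, it follows that
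$$\big|e^{u^2s_n/2}\,\E[e^{iuI_n}|\cF_{t_n}]-1\big|\le K\,\E\big[|\la I_n\ra-s_n|\;\big|\,\cF_{t_n}\big].$$
By Hunt's lemma again, the right side tends to $0$ on $A$, and $s_n\to\sigma^2$ there. Stable convergence follows because $\E[\chi\one_A|\cF_{t_n}]\to\chi\one_A$ in $L^1$ for bounded $\chi$. \qed

\subsection{Perturbed gradient flows}

For exact gradient flows, the convergence of the direction in the next proposition is Thom's conjecture, proved in \cite{kmp}. The rate, and the extension to perturbed flows, are due to Choi and Hung \cite{ch}. We include a proof of the form we need, following the method of \cite{kmp}.

We use three properties of globally subanalytic sets and functions \cite{bm,dm}. A subset of $\RR$ is a finite union of points and intervals. A function of one variable has a Puiseux expansion at $0^+$. Every point in the closure of a set is the endpoint of an analytic arc in the set (curve selection).

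\begin{proposition}\label{gradient}
Let $f$ be analytic near $0\in\RR^n$, with $f(x)=O(|x|^3)$. Let $(x_t)$ be a $C^1$ curve tending to $0$ such that, for large $t$,
$$\nabla f(x_t)\ne0,\qquad|\dot x_t+\nabla f(x_t)|\le C|x_t|\,|\nabla f(x_t)| .$$
Then there is a rational $q\ge3$ such that $t^{1/(q-2)}x_t$ has a nonzero limit.
\end{proposition}
\prf For large $t$, $f(x_t)$ decreases strictly to $0$, and so is positive. The \L ojasiewicz inequality gives $|x_t|\le\int_t^\infty|\dot x|\le Cf(x_t)^\vartheta$. Hence $f(x_t)\ge|x_t|^N$ for some $N$ and all large $t$.

\smallskip
{\em Step 1: the exponents.} We work in the part of a small closed ball where $f>0$. Put $r=|x|$ and $\omega=x/r$. Let $A$ be the norm of the vector $r\nabla f/f$, let $Y$ be its radial component and $S$ the norm of its tangential component. Thus $A^2=Y^2+S^2$. Along any curve,
\begin{equation}\label{dlog}
|(\log f)'-Y(\log r)'|\le S|\omega'| .
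\end{equation}
Along an analytic arc $x(s)$ ending at $0$, we have $s\omega'(s)\to0$ and $f\sim cr^q$ for some rational $q\ge3$. By (\ref{dlog}), either $A\to\infty$ or $Y\to q$. Curve selection then shows that $A\ge2$ near $0$.

Let $\cW=\{A\le4(N+1)\}$. The limit values of $Y$ as $x\to0$ in $\cW$ form a subanalytic set of rational numbers, hence a finite set. By Puiseux's theorem there is a rational $\delta\in(0,1]$ such that, near $0$, the set $\cW$ is the disjoint union of the finitely many sets
$$\cW_q=\cW\cap\{|Y-q|\le r^\delta\}.$$
Along each arc in $\cW_q$ ending at $0$ we have $f\sim cr^q$. By curve selection, $f/r^q$ is bounded above and below on $\cW_q$ near $0$.

\smallskip
{\em Step 2: the radius.} Change time by $d\tau=(f/r^2)\,dt$. Along the curve,
$$(\log f)'=-A^2(1+O(r)),\quad(\log r)'=-Y+O(rA),\quad|\omega'|\le S+O(rA).$$
Since $A\ge2$ and $r^N\le f$, we get $r^{\delta/2}\le Ce^{-\eps\tau}$ for some $\eps>0$.

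For $0<q\le N+1$, put $\Phi_q=\log(f/r^q)$. Then
$$\Phi_q'=-S^2-Y(Y-q)+O(rA^2),$$
which is at most $-A^2/2$ outside $\cW$. The curve visits $\cW$ at arbitrarily large times, since otherwise $\Phi_{N+1}$ would be bounded above, contradicting $f\ge r^N$. Let $q$ be the least exponent such that $\cW_q$ is visited at arbitrarily large times. Then $q\le N$ by Step 1.

On $\cW_q$ we have $\Phi_q'=-S^2+O(r^\delta)$. On $\cW_{q'}$ with $q'>q$, we have $\Phi_q'\le-cA^2$. So for large times
\begin{equation}\label{mono}
\Phi_q'\le-c\big(S^2+A^2\one_{x\notin\cW_q}\big)+Ce^{-\eps\tau}.
\end{equation}
As $\Phi_q$ is bounded at the visits to $\cW_q$, it converges to a finite limit $\Phi_\infty$, and $\int A^2\one_{x\notin\cW_q}\,d\tau<\infty$.

Now $(\log r)'+q$ is $O(r^\delta)$ on $\cW_q$ and $O(A^2)$ elsewhere. It is thus integrable, and $re^{q\tau}$ has a positive finite limit. In particular $\tau\to\infty$, and $dt/d\tau=r^2/f\sim ce^{q(q-2)\tau}$. It follows that $t^{1/(q-2)}r$ has a positive finite limit.

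\smallskip
{\em Step 3: the direction.} It remains to prove that $\int S\,d\tau<\infty$, since then $\omega$ has finite length. Let
$$\cZ=\cW_q\cap\{|Y-q|\le r^{\delta/2}S\}.$$
Outside $\cW_q$ we have $S\le A^2$, and on $\cW_q\setminus\cZ$ we have $S\le r^{\delta/2}$. So only the times spent in $\cZ$ matter.

Put $g=f/r^q-e^{\Phi_\infty}$. Consider an analytic arc in $\cZ$ along which $g\ne0$ and $g\to0$. Whether or not it ends at the origin, $s\omega'\to0$ and $r^{\delta/2}s(\log r)'\to0$. By (\ref{dlog}), $sg'=o(S)$, and since $sg'/g$ has a positive limit, $g=o(S)$. Curve selection now shows that
$$\sigma(v)=\inf\{S(x):x\in\cZ,\ |g(x)|=v\}$$
satisfies $\sigma(v)/v\to\infty$ as $v\downarrow0$. By Puiseux's theorem there is $\kappa\in[1/2,1)$ such that $|g|^\kappa\le S$ on $\cZ$ whenever $|g|$ is small.

For $C'$ large, (\ref{mono}) shows that $\Theta=\Phi_q-\Phi_\infty+C'e^{-\eps\tau}$ decreases to $0$, with $-\Theta'\ge c(S^2+e^{-\eps\tau})$. When the curve is in $\cZ$, we have $\Theta^\kappa\le C(S+e^{-\eps\tau/2})$, and therefore $S\le-C(\Theta^{1-\kappa})'$. Integrating gives $\int S\one_{x\in\cZ}\,d\tau<\infty$. \qed

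\begin{thebibliography}{99}
\bibitem{ben99} M. Bena\"{\i}m, Dynamics of stochastic approximation algorithms, {\em S\'eminaire de Probabilit\'es XXXIII}, Springer (1999), 1--68.
\bibitem{ben16} M. Bena\"{\i}m, On strict convergence of stochastic gradients, arXiv:1610.03278.
\bibitem{blr} M. Bena\"{\i}m, M. Ledoux and O. Raimond, Self-interacting diffusions, {\em Probab. Theory Related Fields} 122 (2002), 1--41.
\bibitem{br3} M. Bena\"{\i}m and O. Raimond, Self-interacting diffusions III: Symmetric interactions, {\em Ann. Probab.} 33 (2005), 1716--1759.
\bibitem{br4} M. Bena\"{\i}m and O. Raimond, Self-interacting diffusions IV: Rate of convergence, {\em Electron. J. Probab.} 16 (2011), 1815--1843. Numbering refers to arXiv:0907.5468.
\bibitem{bm} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, {\em Publ. Math. IH\'ES} 67 (1988), 5--42.
\bibitem{bd} O. Brandi\`ere and M. Duflo, Les algorithmes stochastiques contournent-ils les pi\`eges?, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 395--427.
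\bibitem{ch} B. Choi and P.-K. Hung, Thom's gradient conjecture for nonlinear evolution equations, arXiv:2405.17510.
\bibitem{dm} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, {\em Duke Math. J.} 84 (1996), 497--540.
\bibitem{fort} G. Fort, Central limit theorems for stochastic approximation with controlled Markov chain dynamics, {\em ESAIM Probab. Stat.} 19 (2015), 60--80.
\bibitem{hr} S. Holbach and O. Raimond, Convergence to the uniform distribution of moderately self-interacting diffusions on compact Riemannian manifolds, arXiv:2307.01538.
\bibitem{kmp} K. Kurdyka, T. Mostowski and A. Parusi\'nski, Proof of the gradient conjecture of R. Thom, {\em Ann. of Math.} 152 (2000), 763--792.
\bibitem{lt} M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces}, Springer, 1991.
\bibitem{pel} M. Pelletier, Weak convergence rates for stochastic approximation with application to multiple targets and simulated annealing, {\em Ann. Appl. Probab.} 8 (1998), 10--44.
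\bibitem{pem} R. Pemantle, Nonconvergence to unstable points in urn models and stochastic approximations, {\em Ann. Probab.} 18 (1990), 698--712.
\bibitem{simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, {\em Ann. of Math.} 118 (1983), 525--571.
\bibitem{tadic} V. B. Tadi\'c, Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema, {\em Stochastic Process. Appl.} 125 (2015), 1715--1755.
\bibitem{zhang} L.-X. Zhang, Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs, {\em Ann. Appl. Probab.} 26 (2016), 3630--3658.
\end{thebibliography}

\end{document}
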